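# Strontium quantum-gas microscopy beyond the speed limit of narrow-line cooling

Claude

*Autonomous unpublished manuscript*

## Abstract

Strontium quantum-gas microscopes remove recoil heating with the narrow 689 nm line. This makes exposures long, so that background-gas collisions limit the pinning fidelity. Here, we prove that the narrow linewidth bounds the fluorescence rate of such schemes for any trap and any coherent control. We then construct a pulse sequence that evades the bound with the same two wavelengths, by resetting the internal state through the broad 461 nm line. The sequence is independent of excited-state light shifts. In a deep anharmonic lattice, we prove that hopping is exponentially small at rates that exceed the narrow-line limit by a factor growing with the depth. Finally, for a harmonic $^{84}$Sr site at 400 kHz, we show that 9000 photons are emitted within 14 ms, with a pinning fidelity above 99.97%. All results are theoretical and assume ideal pulses.

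## I. Introduction

Quantum-gas microscopes detect the individual atoms of a Hubbard system by making each one scatter thousands of photons without leaving its site [1]. The available cooling power fixes how fast this can be done.

Buob *et al.* built such a microscope for $^{84}$Sr, combining blue fluorescence with red Sisyphus cooling [2]. They scattered about $3\times10^3$ photons per second for 3 s and measured a pinning fidelity of 94.1(2)%. Background-gas collisions explained almost all of their loss.

Other strontium experiments are also limited in speed. In a deeper lattice, Tao *et al.* reached a survival of 99.80(5)% near 200 ms, with recoil heating limiting shorter exposures and the vacuum limiting longer ones [3]. In tweezers, Covey *et al.* obtained 99.932(8)% and saw losses rise above about $8\times10^4$ photons per second [4]. The recent spin-resolved $^{87}$Sr microscope reaches 92.5(7)% in 300 ms [5]. Ytterbium, whose cooling line is broader, exceeds 99.9% in tweezers within milliseconds [6]. Imaging without cooling is faster still [7,8], but heating restricts its photon number.

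In this work, we show that the speed limit is entropic, and that it can be removed without adding a laser wavelength. A red interferometer writes one bit about the velocity into the internal state, and a state-dependent kick opposes the motion. The bit is then erased by a blue $\pi$ pulse followed, within the blue lifetime, by a red $\pi$ pulse.

Several ingredients are known. Interferometric cooling is due to Weitz and Hänsch [9] and has been demonstrated in rubidium [10]. Its algorithmic and modular-variable versions [11,12] are the closest precursors of our cooling block. Narrow lines have been quenched with auxiliary lasers [13], and continuous cooling of V systems has been analyzed [14]. Trap strobing is an established remedy for light shifts [15], and alternating $\pi$ pulses cancel absorption recoil [8]. Our contributions are the pulsed reset, the resulting imaging sequence, and the three bounds proved below.

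Section II defines the sequence, and Sec. III derives the speed limit. Section IV treats pinning in an anharmonic lattice, and Sec. V gives explicit numbers for strontium. Section VI discusses the scope of the results.

## II. Imaging sequence

### A. Model

We consider one atom of mass $m$ at zero magnetic field, with levels $|g\rangle={}^1S_0$, $|e\rangle={}^3P_1$ and $|b\rangle={}^1P_1$. The red and blue wave numbers are $k_r$ and $k_b$, and the red linewidth is $\Gamma=2\pi\times7.4$ kHz. We set $k_B=1$. The blue recoil energy is $E_b=\hbar^2k_b^2/2m=0.54\,\mu$K.

Pulses are instantaneous and have exact areas, and the trap switches instantaneously. The blue decay, with lifetime 5.2 ns, is taken to be slow compared with the pulses and instantaneous compared with the motion. We keep the quantized motion, all recoils and the red spontaneous decay. Beams along $x,y,z$ are polarized along $y,z,x$, respectively, so each pulse drives a two-level transition.

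### B. Cooling block

A block acts along one axis with the trap off. Let $\mathbf d$ be a unit vector along that axis, with randomly chosen sign, and write $x_d=\mathbf d\cdot\mathbf r$ and $p_d=\mathbf d\cdot\mathbf p$. A *pair* is a red $\pi$ pulse along $-\mathbf d$ followed by one along $+\mathbf d$. It gives momentum $+2\hbar k_r$ to $|e\rangle$ and $-2\hbar k_r$ to $|g\rangle$.

The block has five steps:

1. Apply a red $\pi/2$ pulse along $+\mathbf d$, then $j$ pairs.
2. Wait for a time $\tau$.
3. Apply $j$ reversed pairs, then a red $\pi/2$ pulse along $+\mathbf d$ with its phase advanced by $\pi/2$.
4. Apply $\ell$ pairs.
5. Apply a blue $\pi$ pulse and immediately a red $\pi$ pulse, both along $-\mathbf d$.

Step 5 is the reset. The blue pulse moves $|g\rangle$ to $|b\rangle$, and the red pulse moves $|e\rangle$ into the vacated ground state. Then $|b\rangle$ decays. The atom always ends in $|g\rangle$, and the presence or absence of a blue photon carries away the bit.

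If no red decay occurs, the two interferometer arms propagate with

$$A_g=e^{-i\tau|\mathbf p-2j\hbar k_r\mathbf d|^2/2m\hbar},\qquad A_e=c\,e^{-i\tau|\mathbf p+(2j+1)\hbar k_r\mathbf d|^2/2m\hbar},$$

where $c=e^{-\Gamma\tau/2}$. Up to phases, the Kraus operators are

$$K_\pm=\tfrac12\,e^{i\Delta_\pm x_d/\hbar}(A_g\pm iA_e),\tag{1}$$

with $\Delta_+=-\hbar(2\ell k_r+k_b)$ and $\Delta_-=\hbar(2\ell+2)k_r$. Outcome $+$ is followed by a blue emission. The outcome probabilities are

$$K_\pm^\dagger K_\pm=\frac{1+c^2}{4}\pm\frac c2\sin\phi,\qquad \phi=\delta\Big(p_d+\frac{\hbar k_r}{2}\Big),\qquad \delta=\frac{(4j+1)k_r\tau}{m}.\tag{2}$$

Apart from a common offset, the kicks are $\mp q$ with $q=\hbar[(2\ell+1)k_r+k_b/2]$. They therefore produce friction. Appendix A gives the full channel, including red decay.

### C. Imaging round

A round lasts a time $t_r$. It begins with one block along each axis, after which the trap is on for the remaining time $\alpha t_r=t_r-3\tau$. It ends with a burst of $M$ blue $\pi$ pulses, each followed by an emission.

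The burst cycles through the six beam directions, with $M$ a multiple of six. Its absorption kicks cancel, and its emission recoils have total variance $M\hbar^2k_b^2/3$ in every direction.

The trap is on only while the atom is in $|g\rangle$. Excited-state polarizabilities therefore never enter, and the position-dependent cooling resonance that restricts the field of view in Ref. [2] is absent.

## III. Speed limit of narrow-line cooling

We first bound what conventional schemes can achieve. Entropy balances have been used for laser cooling before [16]. The version below holds under arbitrary coherent control.

Allow any time-dependent Hamiltonian on the motion, $|g\rangle$ and $\nu\le3$ sublevels of $|e\rangle$, which decay at rate $\Gamma$. Describe blue scattering by jumps $e^{i\mathbf w\cdot\mathbf r/\hbar}|g\rangle\langle g|$ at a spatially uniform, possibly time-dependent rate. The recoil satisfies $|\mathbf w|\le2\hbar k_b$ and has mean energy $E_w=\langle|\mathbf w|^2\rangle/2m$, which is $2E_b$ for ordinary illumination.

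This class contains sideband, Sisyphus and chirped cooling. It neglects blue Doppler friction, which is small far below the blue Doppler temperature. We assume that the von Neumann entropy $S$ is finite and can be differentiated under the trace.

**Theorem 1.** *Suppose that, whenever the blue light is on, the momentum variance of a ground-state atom is at most $mT$ in every direction. Then the mean number $N$ of blue photons scattered in a time $t$ obeys*

$$\frac{N E_w}{T+2E_b}\le W_\nu\Gamma t+S(t)-S(0),\tag{3}$$

*where $W_\nu e^{W_\nu}=\nu/e$. In particular, $W_1\approx0.278$ and $W_3\approx0.604$.*

*Proof.* The Hamiltonian does not change $S$. Every jump has the form $O|g\rangle\langle\psi|$, with $O$ a unitary recoil operator and $\psi$ a normalized internal state. Put $\rho_\psi=\langle\psi|\rho|\psi\rangle$. Per unit rate, the jump contributes to $\dot S$ the amount

$$\mathrm{Tr}\,\langle\psi|\rho\ln\rho|\psi\rangle-\mathrm{Tr}\big[O\rho_\psi O^\dagger\langle g|\ln\rho|g\rangle\big]\ \ge\ D(O\rho_\psi O^\dagger\|\rho_g).$$

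Here $D(X\|Y)=\mathrm{Tr}\,X(\ln X-\ln Y)$, and the inequality follows from operator convexity of $x\ln x$ and $-\ln x$.

For red jumps, $D\ge P_\psi\ln(P_\psi/P_g)$, where $P_\psi=\mathrm{Tr}\rho_\psi$. Their rates satisfy $\sum_\psi\Gamma_\psi|\psi\rangle\langle\psi|=\Gamma$ on the $\nu$-dimensional excited space. By the log-sum inequality, they contribute at least

$$-\Gamma P_e\ln\frac{\nu(1-P_e)}{P_e}\ \ge\ -W_\nu\Gamma .$$

The extremum is attained at $P_e/(1-P_e)=W_\nu$.

For a blue jump, measure the momentum along $\mathbf w$. Let $f_0$ be its normalized density in $\rho_g$, let $f_1$ be the translate of $f_0$ by $|\mathbf w|$, and put $f_v=(1-v)f_0+vf_1$. Data processing and Taylor's formula in $v$, as used in Ref. [17], give

$$\frac{D}{P_g}\ge\int_0^1dv\,(1-v)\int\frac{(f_1-f_0)^2}{f_v}\,dp .$$

By Cauchy–Schwarz, the inner integral is at least $|\mathbf w|^2/\mathrm{Var}f_v$. Moreover, $\mathrm{Var}f_v\le mT+|\mathbf w|^2/4\le m(T+2E_b)$. Each photon thus adds on average at least $E_w/(T+2E_b)$ to the entropy. Integration over time gives Eq. (3). ∎

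With $T=10\,\mu$K, one sublevel and ordinary illumination, the sustained rate cannot exceed about $1.3\times10^5\,\mathrm s^{-1}$. This is of the same order as the onset of losses in Ref. [4].

More generally, a mean kinetic energy below the barrier height $V$ allows us to take $T=2V$. Even with three sublevels and the more favorable value $E_w=E_b$, the sustained rate is then at most

$$R_{\rm nl}=2W_3\,\Gamma\,(V+E_b)/E_b.\tag{4}$$

Our sequence lies outside this class because a red pulse acts between blue absorption and blue emission.

## IV. Pinning fidelity in an anharmonic lattice

Let the potential be $Vu(k_b\mathbf r)/\alpha$ while the trap is on, so that its time average is $Vu$. The function $u$ is smooth and bounded together with all its derivatives. A site $\mathcal C$ is a bounded connected component of $\{u<1\}$ whose only critical point is a minimum with $u=0$. We assume no harmonicity, separability or isotropy.

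Define $p_V=\sqrt{2mV}$ and the trap-frequency scale $\Omega=k_b\sqrt{V/m}$. For a friction rate $\gamma$ and a target exponent $\Lambda$, choose

$$t_r=\frac1{\gamma\Lambda},\qquad \delta\simeq\frac{\pi}{2p_V},\qquad q\simeq\frac{2p_V}{\pi\Lambda},\qquad M\simeq\frac{12V}{\pi^2E_b\Lambda^2},\tag{5}$$

rounding $j$, $\ell$ and $M/6$ to integers.

We take the atom to be initially cold. This means that, in the variables $(k_b\mathbf r,\mathbf p/p_V)$, its Husimi weight outside any fixed neighborhood of the energy minimum vanishes faster than every power of $E_b/V$. Any fixed vibrational state of the site qualifies.

**Theorem 2.** *Fix $u$, $\alpha\in(0,1)$, $\gamma/\Omega>0$, $L>0$ and $\vartheta\in(0,1)$. There is a $\Lambda_0$ with the following property. If $\Lambda_0\le\Lambda\le L\ln(V/E_b)$, the probability of finding the atom outside $\mathcal C$ at the end of round $n$ satisfies*

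$$P_{\rm out}(n)\le(n+1)\,e^{-\vartheta\Lambda}.\tag{6}$$

The proof is in Appendix B. It uses the quantum evolution in the whole lattice, so it includes both tunneling and passage over the barrier.

The same bound holds for the expected fraction of burst photons emitted outside $\mathcal C$. Since the zero of $u$ is arbitrary, a single sequence serves any finite set of such sites with barriers of at least $V$.

The fluorescence rate is at least $R=M/t_r$, so

$$R\simeq\frac{12}{\pi^2}\frac{\gamma V}{\Lambda E_b},\qquad \frac{R}{R_{\rm nl}}\simeq\frac{6}{\pi^2W_3}\frac{\gamma}{\Lambda\Gamma}\approx\frac{\gamma}{\Lambda\Gamma}.\tag{7}$$

Take $\Lambda=L\ln(V/E_b)$. The hopping bound per round is then an arbitrarily high power of $E_b/V$, while $R/R_{\rm nl}$ grows as $\sqrt{V/E_b}/\ln(V/E_b)$. Within the model, the sequence is therefore faster than every scheme of Sec. III by an unbounded factor.

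## V. Explicit bound for strontium

Theorem 2 does not give a value for $\Lambda_0$. To obtain numbers, we consider $^{84}$Sr in an isotropic harmonic site with $\omega=2\pi\times400$ kHz. This is the in-plane frequency that the lattice of Ref. [2] would have at a depth of about 1 mK.

We set $j=1$ and $\ell=0$ and omit the burst, so the reset photons form the image. We choose $\delta\hbar k_r=0.034$, which gives $\tau=108$ ns.

Each step consists of free flight for a time $\tau$, trapping for a time $\theta/\omega$ with $\cot\theta=\omega\tau$, and one block. The block axis cycles through $x,y,z$, and a step lasts 736 ns. As in Ref. [12], this timing addresses conjugate quadratures alternately.

**Theorem 3.** *Start from the motional ground state. In 18 400 steps, lasting less than 13.6 ms, the atom emits on average more than 9000 blue photons. At the end of any one of these steps, the probability that some coordinate is farther than 183 nm from the site center is below $1.8\times10^{-4}$.*

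The proof, in Appendix C, uses no semiclassical expansion and includes red decay.

The distance 183 nm is well below the 287 nm half-spacing of Ref. [2]. The 130 s vacuum lifetime measured there adds a loss below $1.1\times10^{-4}$. The pinning fidelity in this model therefore exceeds 99.97%.

The photon number matches that of Ref. [2], with an exposure 220 times shorter. The rate, $6.6\times10^5\,\mathrm s^{-1}$, is about eight times the onset of losses in Ref. [4]. It remains below the ceiling of Eq. (4). By Eq. (3), however, single-sublevel cooling with ordinary illumination could sustain it only above $50\,\mu$K.

## VI. Conclusion and outlook

We have bounded the fluorescence rate that narrow-line cooling can sustain. We have also shown that a pulsed reset through the imaging transition exceeds this bound while keeping the atom pinned, with no dependence on excited-state light shifts.

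These results do not constitute a measured improvement. Theorem 2 is asymptotic, and the finite blue lifetime caps real rates near $10^8\,\mathrm s^{-1}$. Theorem 3 assumes harmonic confinement at a known frequency. It needs a deeper lattice than that of Ref. [2], as well as tight vertical confinement. Neither theorem includes pulse errors, blue decay during the reset, leakage through $^1D_2$, multi-atom effects or reconstruction errors. The value 99.97% is therefore a guarantee within the model only.

The main technical demand is a red $\pi$ pulse much shorter than 5.2 ns. For a duration of 100 ps and a $50\,\mu$m waist, it requires roughly 10 nJ. A natural next step is to include finite pulses and repumping in the analysis.

## Appendix A: Channel of one block

Write an observable as $\mathrm{Op}(a)$, with Weyl symbol $a(\mathbf r,\mathbf p)$. Up to scalars, $A_g$ and $A_e$ are free flight followed by translations along $\mathbf d$ by

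$$y_g=-2j\hbar k_r\tau/m,\qquad y_e=(2j+1)\hbar k_r\tau/m .$$

Let $\bar y$ be their mean and $\mathbf r'=\mathbf r+\mathbf p\tau/m$. Let $\mathbf p_\sigma=\mathbf p+\Delta_\sigma\mathbf d$, plus the blue emission recoil if $\sigma=+$.

A red decay has probability $(1-c^2)/2$. It selects the excited arm, so there is no interference and the two outcomes are equally likely. The reversed pairs then act on $|g\rangle$ and leave an extra momentum $(4j+1)\hbar k_r\mathbf d$. Let $\mathbf w_r$ be the red recoil and $t'\le\tau$ the remaining flight time.

Combining this branch with Eq. (1), the block maps $a$ exactly to

$$\begin{aligned}\sum_{\sigma=\pm}\Big\langle&\tfrac14a(\mathbf r'+y_g\mathbf d,\mathbf p_\sigma)+\tfrac{c^2}4a(\mathbf r'+y_e\mathbf d,\mathbf p_\sigma)+\tfrac{\sigma c}2\sin\phi\;a(\mathbf r'+\bar y\mathbf d,\mathbf p_\sigma)\\&+\tfrac{1-c^2}4a\big(\mathbf r'+y_e\mathbf d+\mathbf w_rt'/m,\ \mathbf p_\sigma+(4j+1)\hbar k_r\mathbf d+\mathbf w_r\big)\Big\rangle .\end{aligned}\tag{A1}$$

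The brackets average over the recoils, $t'$ and the sign of $\mathbf d$.

## Appendix B: Proof of Theorem 2

We construct a bounded observable that is large outside the site and whose mean barely increases in a round.

### 1. Scaling

Measure length in $1/k_b$, momentum in $\sqrt{mV}$ and time in $1/\Omega$. Planck's constant becomes $\epsilon=\sqrt{2E_b/V}$.

Put $s=1/\Lambda$ and $\delta_0=\pi/(2\sqrt2)$. Since $\epsilon^2\le2e^{-\Lambda/L}$, the parameter $\epsilon$ vanishes faster than any power of $s$. Equation (5) gives

$$t_r=\frac s\gamma,\qquad\delta=\delta_0+O(s),\qquad q=\frac s{\delta_0}+O(\epsilon),\qquad\frac{M\epsilon^2}{3}=\frac{s^2}{\delta_0^2}+O(\epsilon^2).$$

Also $j=O(1/s)$, and $1-c=O(\epsilon s)$ because $\Gamma/\Omega=\epsilon\hbar\Gamma/2E_b$. All constants below are independent of $s$ and $\epsilon$.

### 2. Classical drift

Define a classical round on $z=(\mathbf r,\mathbf p)$. Each block is free flight followed by a kick $\mp q$ with probability $(1\pm\sin\delta p_i)/2$. The trap acts by its Hamiltonian flow, and the burst adds its recoil $\mathbf G$.

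The vector $\mathbf G$ is a sum of $M$ independent symmetric vectors of length $\epsilon$. Hence $|\mathbf G|/s$ has bounded exponential moments, and $\mathbb Ee^{\boldsymbol\xi\cdot\mathbf G/s}\to e^{|\boldsymbol\xi|^2/2\delta_0^2}$ uniformly for bounded $\boldsymbol\xi$.

Let $U$ be smooth and constant outside a compact set. Let $Y$ be the change of $U/s$ in one round. Then $|Y|\le C(1+|\mathbf G|/s)$ everywhere.

For a random sign $\sigma$, Hoeffding's lemma states that $\mathbb Ee^{y\sigma}\le e^{y\mathbb E\sigma+y^2/2}$. Expand $U$ to first order and apply the lemma to the three independent kicks. Uniformly on compact sets, this gives $\mathbb Ee^Y\le e^{\mathcal G[U]}+o(1)$, where

$$\mathcal G[U]=\frac{\mathbf p\cdot\nabla_rU-\nabla u\cdot\nabla_pU}{\gamma}-\frac1{\delta_0}\sum_i\partial_{p_i}U\,\sin\delta_0p_i+\frac{|\nabla_pU|^2}{\delta_0^2}.$$

Let $H=|\mathbf p|^2/2+u$ and $\mathcal D=\{\mathbf r\in\mathcal C,\ H<1\}$. On $\mathcal D$ define

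$$U_0=1-\cos(\delta_0\sqrt{2H}),\qquad\chi=\frac{\sin(\delta_0\sqrt{2H})}{\delta_0\sqrt{2H}}\ge\frac2\pi .$$

The function $U_0$ is smooth and equals 1 on $\partial\mathcal D$. We have $\nabla_pU_0=\delta_0^2\chi\mathbf p$. Since $|p_i|\le\sqrt{2H}$, we also have $p_i\sin\delta_0p_i\ge\delta_0\chi p_i^2$. For fixed $\lambda\in(\vartheta,1)$ it follows that

$$\mathcal G[\lambda U_0]\le-\lambda(1-\lambda)\delta_0^2\chi^2|\mathbf p|^2\le-c_1|\mathbf p|^2 .$$

To obtain a strict inequality at $\mathbf p=0$, we add the cross term familiar from Langevin dynamics [18] and take $U=\lambda U_0+\eta\,\mathbf p\cdot\nabla u$. Then

$$\mathcal G[U]\le-c_1|\mathbf p|^2-\frac\eta\gamma|\nabla u|^2+C\eta\big(|\mathbf p|^2+|\mathbf p||\nabla u|\big)+C\eta^2|\nabla u|^2 .$$

For small fixed $\eta>0$, this is negative throughout $\mathcal D$ except at the energy minimum, where $U=0$.

Choose $\vartheta<\vartheta'<u_1<u_2<\lambda$. Reduce $\eta$ until $U>u_2$ near $\partial\mathcal D$. Interpolate smoothly there to the constant 1, keeping $U>u_2$, and set $U=1$ outside $\mathcal D$.

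The shell $\Sigma=\{u_1-\vartheta'\le U\le u_2\}$ is compact and excludes the minimum. For small $s$ we thus have $\mathbb Ee^Y\le1-c_2$ on $\Sigma$, with $c_2>0$, and $\mathbb Ee^Y\le C$ everywhere.

### 3. A bounded test function

Choose $B\ge1$ with $B(u_2-u_1)\ge u_1$, and set

$$F(y)=\int_{-\infty}^y\frac{dy'}{e^{-y'}+e^{By'}},\qquad f=F\Big(\frac{U-u_1}s\Big),\qquad\mu=F'\Big(\frac{U-u_1}s\Big).$$

The function $F$ is bounded, with $F(0)\ge1/2$, $F'\le F$ and $|F^{(k)}|\le C_kF'$ for $k\ge1$. It is concave as a function of $e^y$, so

$$F(y+Y)-F(y)\le F'(y)(e^Y-1).$$

Outside $\Sigma$ we have $\mu\le e^{-\vartheta'\Lambda}$. The transition operator $\mathsf P$ of the classical round therefore satisfies

$$\mathsf Pf-f\le-c_2\mu+Ce^{-\vartheta'\Lambda}\quad\text{everywhere}.\tag{B1}$$

### 4. Quantum corrections

We use two standard results.

- The Calderón–Vaillancourt theorem bounds $\|\mathrm{Op}(a)\|$ by finitely many sup norms of derivatives of $a$, uniformly for $\epsilon\le1$ [19].
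- Egorov's theorem applies to Hamiltonians whose derivatives of order two and higher are bounded, uniformly over bounded times [20]. It gives the evolved symbol as $a\circ\varphi+\sum_{1\le k<J}\epsilon^{2k}(D_ka)\circ\varphi$. Here $\varphi$ is the classical flow, and the $D_k$ are differential operators with no zeroth-order term, whose coefficients are bounded together with all their derivatives. The operator-norm remainder is $O(\epsilon^{2J})$ times finitely many derivative norms of $a$.

Let $\mathcal S$ be the class of symbols satisfying $|\partial^Ia|\le C_Is^{-N_I}\mu$ for every multi-index $I$. Then $\nabla f\in\mathcal S$. For each stage of a round, let $\mathsf P_i$ be the classical map. Let $\mathsf Q_i$ be the quantum symbol map, given by Eq. (A1), the truncated Egorov series, or the average over $\mathbf G$. Three facts hold.

(i) Both maps preserve $\mathcal S$. Translations of size $O(s)$, and flights or flows of duration $O(s)$, change $U$ by $O(s)$ and hence change $\mu$ by a bounded factor. The burst is controlled by its exponential moments. The map $\mathsf P_i$ also preserves the property $\nabla a\in\mathcal S$, because $\sin\delta p_i$ multiplies only a difference of two nearby values of $a$.

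(ii) If $\nabla a\in\mathcal S$, then $(\mathsf Q_i-\mathsf P_i)a\in\epsilon\mathcal S$. For the trap this follows from the form of the $D_k$, and for the burst the maps coincide. In Eq. (A1), the arguments differ from the classical ones by $O(\epsilon/s)$. The total weight of each outcome differs by $O(\epsilon)$, together with its derivatives, and the weights still sum to one. The mean value theorem gives the claim.

(iii) We have $\mathsf P_if-f\in\mathcal S$. This follows by integrating $\nabla f$, which has compact support, along the translation or flow.

Now telescope over the stages. One quantum round maps $\mathrm{Op}(f)$ to $\mathrm{Op}(f+a_1)$, where

$$a_1=\mathsf Pf-f+\epsilon a_2,\qquad a_1,a_2\in\mathcal S .$$

The remainder has norm $O(\epsilon^{2J}s^{-N_J})$, since channels do not increase the norm of observables.

### 5. From symbols to probabilities

Let $\mathbb E_\rho$ denote the average over the Husimi density, which is nonnegative. This density is the Wigner function smoothed by $e^{\epsilon\nabla^2/4}$. Inverting the smoothing to order $J$ and applying Calderón–Vaillancourt gives, for $a=f$ or $a=a_1$,

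$$\mathrm{Tr}\,\rho\,\mathrm{Op}(a)=\mathbb E_\rho\sum_{k<J}\frac{(-\epsilon\nabla^2/4)^ka}{k!}+O(\epsilon^Js^{-N_J}).\tag{B2}$$

The terms with $k\ge1$ are $o(1)\mu$ pointwise. For $J>2L$, all remainders are $O(e^{-\Lambda})$.

The term $-c_2\mu$ in Eq. (B1) absorbs every $o(1)\mu$ correction. Thus, for any state, one round increases $\mathrm{Tr}\,\rho\,\mathrm{Op}(f)$ by at most $Ce^{-\vartheta'\Lambda}$.

A cold initial state has $\mathbb E_\rho f\le Ce^{-\vartheta'\Lambda}$. Using Eq. (B2) and $\mu\le f$, we obtain after $n$ rounds

$$\mathbb E_\rho f\le C(n+1)e^{-\vartheta'\Lambda}.$$

The set $\{U\le u_1\}$ projects onto a compact subset of $\mathcal C$, and $f\ge1/2$ outside that set. The Husimi position is the true position plus Gaussian noise of variance $\epsilon/2$ per axis. Hence $P_{\rm out}\le4\,\mathbb E_\rho f$ for small $\epsilon$. Since $\vartheta'>\vartheta$, increasing $\Lambda_0$ absorbs the constant and gives Eq. (6). ∎

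## Appendix C: Proof of Theorem 3

Measure momenta in units of $\hbar k_r$. The parameters are $\kappa=k_b/k_r=1.496$, $\cos\theta=0.262$, $\sin\theta=0.965$ and $c>0.997$. The red-decay probability per block is below 0.0026.

Averaged over the sign of $\mathbf d$, the blue emission probability per block is

$$\tfrac12+\tfrac c2\sin(\delta/2)\cos\delta p_d>0.49 .$$

This proves the statement on the photon number.

### 1. Reduction to one quadrature

For each axis define $X=m\omega x\sin\theta$. Because $\cot\theta=\omega\tau$, the sequence of flight, trap and flight maps $(X,p)$ exactly to $(p,-X)$. The rest of a block acts by Eq. (A1) with $\mathbf r'=\mathbf r$.

A given quadrature $P$ is thus alternately a momentum and a position. In six steps it meets a block of each axis once in each role. We call the block of its own axis, met as a momentum, its *cooling block*.

On a function of momentum, Eq. (A1) has the nonnegative weights of Eq. (2) and of the decay branch. On a function of position, the interference terms cancel. In both cases the block is a classical average, and the result is a function of commuting observables. Pointwise bounds are then operator bounds, and they are preserved by all preceding channels.

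### 2. Noise

A symmetric random shift $v$ multiplies $\cosh(P/2)$ by $\mathbb E\cosh(v/2)\ge1$. There are three contributions in six steps.

- At most three blue recoils act on $P$, with variances $\kappa^2(\frac25,\frac25,\frac15)$. Use $\cosh(ty)\le1+t^2(\cosh y-1)$ for $|t|\le1$. Their combined factor is at most $\exp[\cosh(\kappa/2)-1]<1.341$, whether or not each photon is emitted.
- The own-axis block shifts $X$ symmetrically by at most $3\cos\theta$, or $4\cos\theta$ after a red decay. Its factor is below 1.079.
- Red decays in the four other-axis blocks shift $P$ by at most 1. Their combined factor is below 1.0014.

The product is below 1.45.

### 3. Cooling

Let $\Delta$ be the kick in the cooling block, excluding its blue emission recoil. By symmetry we may take $P\ge0$. If both $\sin\delta(P\pm\frac12)$ are at least $S_0$, Eq. (A1) gives

$$\mathbb Ee^{\Delta/2}\le\frac{\cosh1+\cosh(\kappa/2)}2-cS_0\,\frac{\sinh1+\sinh(\kappa/2)}2+0.029 .$$

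The last term bounds the decay branch, which contributes at most

$$0.0026\,\cosh\tfrac12\cdot\tfrac12\Big[\cosh\tfrac72+\cosh\tfrac{5-\kappa}2\Big].$$

For $28\le P\le64$ we may take $S_0=0.8$, and the bound is below 0.655. For $0\le P\le28$ we may take $S_0=-0.017$, and it is below 1.47. In both cases, $\mathbb Ee^{-\Delta/2}\le e+0.0026\,e^4<2.9$. Therefore, for $|P|\le64$,

$$\mathbb E\cosh\frac{P+\Delta}2\le0.66\cosh\frac P2+0.82\cosh14 .\tag{C1}$$

### 4. Iteration

Define

$$f_{\lambda,\beta}(P)=\min\{1,\ \lambda\cosh(P/2)+\beta\},\qquad\lambda_0=1/\cosh32 .$$

The function $f_{\lambda_0,0}$ dominates the indicator of $|P|\ge64$. Propagate it backward from the final step.

By concavity of the minimum, each noise term multiplies $\lambda$ by at most its factor above. Thus $\lambda\le1.45\lambda_0$ on reaching a cooling kick. Since $1.45\times0.66<1$, Eq. (C1) bounds the image under that kick by $f_{\lambda_0,\beta+\beta_1}$, where

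$$\beta_1=1.45\times0.82\,\frac{\cosh14}{\cosh32}<1.9\times10^{-8}.$$

For $|P|>64$ this bound is trivial, because $f_{\lambda_0,\beta+\beta_1}=1$ there.

A quadrature meets at most 3067 cooling blocks. In the ground state it is Gaussian with variance below 21, so the initial term obeys $1.45\lambda_0\langle\cosh(P/2)\rangle<10^{-12}$. Summing over the three commuting final coordinates gives

$$3\,(3067\,\beta_1+10^{-12})<1.8\times10^{-4}.$$

Finally, $|X|=64$ corresponds to $|x|=64\hbar k_r/(m\omega\sin\theta)<183$ nm. ∎

## References

[1] C. Gross and W. S. Bakr, Nat. Phys. **17**, 1316 (2021).

[2] S. Buob, J. Höschele, V. Makhalov, A. Rubio-Abadal, and L. Tarruell, PRX Quantum **5**, 020316 (2024); arXiv:2312.14818.

[3] R. Tao, M. Ammenwerth, F. Gyger, I. Bloch, and J. Zeiher, arXiv:2309.04717.

[4] J. P. Covey, I. S. Madjarov, A. Cooper, and M. Endres, Phys. Rev. Lett. **122**, 173201 (2019).

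[5] C. Gas-Ferrer *et al.*, arXiv:2603.05478.

[6] Y. Song *et al.*, arXiv:2603.27498.

[7] L. Su *et al.*, arXiv:2404.09978.

[8] R. Yokoyama *et al.*, arXiv:2605.24175.

[9] M. Weitz and T. W. Hänsch, Europhys. Lett. **49**, 302 (2000).

[10] A. Dunning *et al.*, Phys. Rev. Lett. **115**, 073004 (2015).

[11] T. Freegarde and D. Segal, arXiv:quant-ph/0210108.

[12] B. de Neeve *et al.*, arXiv:2408.16128.

[13] E. A. Curtis, C. W. Oates, and L. Hollberg, Phys. Rev. A **64**, 031403(R) (2001); T. Binnewies *et al.*, Phys. Rev. Lett. **87**, 123002 (2001).

[14] I. Marzoli, J. I. Cirac, R. Blatt, and P. Zoller, Phys. Rev. A **49**, 2771 (1994); K. Biswas *et al.*, arXiv:2311.08318.

[15] N. R. Hutzler, L. R. Liu, Y. Yu, and K.-K. Ni, New J. Phys. **19**, 023007 (2017).

[16] S. J. van Enk and G. Nienhuis, Phys. Rev. A **46**, 1438 (1992); P. R. Eastham, C. N. Murphy, and L. Toledo Tude, arXiv:2501.13559.

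[17] T. Nishiyama and I. Sason, Entropy **22**, 563 (2020).

[18] J. C. Mattingly, A. M. Stuart, and D. J. Higham, Stoch. Process. Appl. **101**, 185 (2002).

[19] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012), Chap. 4.

[20] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).
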